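\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathfrak H}
\newcommand{\poly}{\mathfrak m}
\newcommand{\tX}{\widetilde X}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem*{meta}{Meta-Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conv}[lemma]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title{Height functions and McMullen polynomials for free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

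\begin{abstract}
Let $G$ be a free-by-cyclic group whose monodromy has an expanding irreducible train track representative. Dowdall, Kapovich and Leininger showed that one polynomial detects the cross sections of the associated semiflow, computes their stretch factors, and cuts out a component of the BNS-invariant of $G$. They also constructed a Lipschitz flow for each class in that component. We give a short proof of their theorem in full. Cross sections come from a single averaging formula, and the boundary of the BNS component is found by flowing paths into a tree. These arguments replace the cocycle refinements and the ergodic theory of the original proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An outer automorphism $\varphi$ of the free group $F_N$, $N\ge2$, determines a free-by-cyclic group
\[G=F_N\rtimes_\varphi\Z\]
and a projection $u_0\colon G\to\Z$. Other primitive integral classes $u\in H^1(G;\R)$ may split $G$ as an ascending HNN-extension of a finitely generated free group, and each such class has a stretch factor $\Lambda(u)$. To compare these splittings, Dowdall, Kapovich and Leininger \cite{DKL1} built a $2$--complex $X$ with a semiflow $\psi$, the \emph{folded mapping torus}, and studied a cone $\A$ of classes around $u_0$. In \cite{DKL2} they introduced the \emph{McMullen polynomial} $\poly\in\Z[H]$, where $H=H_1(G;\Z)/\text{torsion}$, and showed that it governs a canonical cone containing $\A$. Our purpose is to give a simpler proof of their main result.

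\begin{conv}
Throughout, $f\colon\Gamma\to\Gamma$ is an expanding irreducible train track map representing $\varphi$, and $(X,\psi)$ is its folded mapping torus. The polynomial $\poly=\sum a_gg$ is defined in \cite{DKL2} up to a unit, which we fix in Theorem~\ref{T:poly}. Its \emph{specialization} at $u$ is $\poly_u(\zeta)=\sum a_g\zeta^{u(g)}$.
\end{conv}

\begin{meta}[Dowdall--Kapovich--Leininger \cite{DKL2}]\

\smallskip\noindent{\bf I. Canonical cone.} The following sets coincide. They form an open convex cone $\C\subset H^1(G;\R)$ that contains $\A$ and is defined by finitely many rational inequalities.
\begin{enumerate}
\item The dual cone of the vertex $1$ of the Newton polytope of $\poly$.
\item The convex hull of the open rays through classes dual to cross sections.
\item The classes of flow-regular closed $1$--forms.
\item The classes positive on every closed orbit.
\item The classes positive on the orbits $\mathcal O_c$, as $c$ runs over the circuits of the transition graph of $f$.
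\item The classes of cocycles positive on the vertical $1$--cells of the circuitry cell structure.
\item The cone over the component of the BNS-invariant $\Sigma(G)$ that contains $[u_0]$.
\end{enumerate}

\smallskip\noindent{\bf II. Specialization.} A convex, real-analytic function $\HH\colon\C\to(0,\infty)$, homogeneous of degree $-1$, extends the function defined on $\A$ in \cite{DKL1} and tends to $\infty$ at $\partial\C$. If $u\in\C$ is primitive integral and $f_u$ is the first return map to any compatible section dual to $u$, then:
\begin{enumerate}
\item the largest root of $\poly_u$ is $e^{\HH(u)}$;
\item $f_u$ is an expanding irreducible train track map, and the endomorphism $\phi_u$ it induces on its stable quotient $Q_u$ gives a splitting $G=Q_u\ast_{\phi_u}$ dual to $u$;
\item the transition matrix $A(f_u)$ has characteristic polynomial $\zeta^k\poly_u(\zeta)$ for some $k$;
\item $f_u$ has topological entropy $\HH(u)$;
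\item $\Lambda(u)=\lambda(\phi_u)=e^{\HH(u)}$.
\end{enumerate}

\smallskip\noindent{\bf III. Determinant formula.} For such $u$, a lift of $f_u$ defines a matrix $A_u(\mathbf t)$ of Laurent polynomials with $A_u(\mathbf 1)=A(f_u)$, and $\det(xI-A_u(\mathbf t))$ equals $\poly$ up to a unit.

\smallskip\noindent{\bf IV. Foliations and flows.} Each $u\in\C$, integral or not, has a foliation $\Omega_u$ of $X$ by graphs, a geodesic metric $d_u$, and a reparameterization $\psi^u$ of $\psi$ whose flowlines are local geodesics. The map $\psi^u_s$ takes leaves to leaves and is a local $e^{s\HH(u)}$--homothety on their edges.
\end{meta}

\noindent{\bf Some remarks:}
\begin{itemize}
\item Part I follows from Theorems~\ref{T:cone}, \ref{T:poly} and \ref{T:BNS} below, and Part II from Theorems~\ref{T:poly}--\ref{T:split}. Part III is in Theorem~\ref{T:poly}, and Part IV is Theorem~\ref{T:flow}. In particular, we recover Theorem~C of \cite{DKL2} on $\poly$ and its specializations.
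\item No result of \cite{DKL2} is used. From \cite{DKL1} we take only the description of $X$ in \S\ref{S:X}, and none of the theorems on sections or entropy. The remaining tools are textbook facts.
\item The statement in \cite{DKL2} that leaves are $\pi_1$--injective for $u\in\A$ lies outside the Meta-Theorem, and we do not treat it.
\end{itemize}

\begin{remark}
The closest other work is that of Algom-Kfir, Hironaka and Rafi \cite{AHR}. They use moves on labeled digraphs to obtain a polynomial that computes stretch factors for classes in $\A$. Later work such as \cite{DGT} quotes the determinant formula from \cite{DKL2}, and we know of no second proof of the Meta-Theorem. Labeled transition graphs appear in both \cite{AHR} and \cite{DKL2}. The whole theory is modeled on McMullen's \cite{Mc}.
\end{remark}

We now state the individual results and indicate what changes in each proof. We take I(5) as the definition of $\C$.

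\subsection{Cross sections}
Our basic estimate, Lemma~\ref{L:ascent}, bounds from below the growth of an equivariant function along flowlines in the universal cover. It is a form of the linear ascent lemma of \cite[Appendix A]{DKL2}, and it remains valid on $\partial\C$.

\begin{theor}[Cone of sections]\label{T:cone}
The sets {\rm I(2)--(6)} coincide and contain $\A$. Every class in $\C$ is represented by a tame flow-regular closed $1$--form, and every integral class in $\C$ is dual to a compatible section.
\end{theor}

In \cite[Appendix A]{DKL2} the sections are built by passing a cocycle through three subdivision procedures. We write down the $1$--form directly, in \eqref{E:average}. The idea of averaging along orbits comes from the classical theory of sections to flows \cite{Sc,Fu,Fr}. For earlier results on semiflows, see \cite{Ga,Wa}.

\subsection{The McMullen polynomial}
Let $P$ be the transition matrix of $f$ with coefficients in $\Z[H]$, as in \S\ref{S:height}. Let $P_\Theta$ be its analogue for a section $\Theta$.

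\begin{theor}[Determinant formula]\label{T:poly}
The McMullen polynomial is $\poly=\det(I-P)$, and the dual cone of its vertex $1$ is $\C$. For every compatible section $\Theta$ dual to a primitive class, $\det(I-P_\Theta)=\poly$. Consequently {\rm II(3)} and {\rm III} hold.
\end{theor}

As in \cite{DKL2}, we show that $I-P_\Theta$ presents the module of transversals. An explicit inverse map removes the need to analyze relations. Newton's identities then identify the cone.

\subsection{Stretch factors and splittings}
The next theorem is proved by McMullen's Perron--Frobenius method \cite[Appendix A]{Mc}. We include the argument rather than quote his theorem.

\begin{theor}[Convexity]\label{T:convex}
For $u\in\C$, the power sum $\poly_u$ has a largest positive root $e^{\HH(u)}>1$. The function $\HH$ is real-analytic, homogeneous of degree $-1$, and tends to $\infty$ at $\partial\C$. Its reciprocal is concave, so $\HH$ is convex.
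\end{theor}

\begin{theor}[Splittings]\label{T:split}
Statements {\rm II(2), (4)} and {\rm(5)} hold. The group $Q_u$ is free of finite rank, and $e^{\HH(u)}$ is also the spectral radius of $A(f_u)$ and the stretch factor of $(f_u)_*$. Moreover, $\HH$ extends the function of \cite{DKL1}.
\end{theor}

We construct the twisted transverse measure of \cite{Mc,DKL2} before studying first return maps. It makes every $f_u$ a homothety on edges, so no linearization theorem is needed. The group theory in Theorem~\ref{T:split} follows \cite{Ka} and \cite[\S2]{DKL2}.

\subsection{Lipschitz flows}

\begin{theor}[Lipschitz flows]\label{T:flow}
Statement {\rm IV} holds for the foliation defined by any tame flow-regular closed $1$--form representing $u$. On each open $2$--cell, $d_u$ is locally Riemannian with curvature $-\HH(u)^2$.
\end{theor}

The local form of the metric is that of \cite{DKL2}. We obtain it by pulling back lengths from the product of a tree and a line, which avoids gluing local models.

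\subsection{Relation to the BNS-invariant}

\begin{theor}[A component of $\Sigma(G)$]\label{T:BNS}
The cone $\C$ projects onto a component of $\Sigma(G)$.
\end{theor}

The difficult part is to exclude $\partial\C$. The proof in \cite{DKL2} plays the divergence of $\HH$ against local boundedness of $\Lambda$ on the rational classes of $\Sigma(G)$. That boundedness requires a second family of semiflows, their natural extensions, Abramov's theorem and the variational principle \cite[Appendix B]{DKL2}. Our proof uses only \S\ref{S:setup} and the fact that a path in a tree covers the segment between its endpoints. We have not found this argument elsewhere, though the link between $\Sigma(G)$ and trees goes back to Brown \cite{Br} and Levitt \cite{Le}.

\section{Setup}\label{S:setup}

\subsection{Graph maps and growth}
A \emph{graph map} takes vertices to vertices and edges to nontrivial edge paths. The $(i,j)$--entry of its \emph{transition matrix} counts the crossings of edge $i$ by the image of edge $j$. The map is \emph{irreducible} if this matrix is, and \emph{expanding} if the iterated images of each edge have lengths tending to infinity. A \emph{train track map} is a graph map of a finite graph without valence--$1$ vertices, linear for a suitable parameterization of the edges, whose iterates are locally injective on edges and at valence--$2$ vertices. It need not be a homotopy equivalence.

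An endomorphism $\phi$ of a finitely generated free group has \emph{stretch factor}
\[\lambda(\phi)=\sup_g\liminf_n\|\phi^n(g)\|^{1/n},\]
where $\|\cdot\|$ is cyclically reduced length. A homomorphism between such groups increases $\|\cdot\|$ by at most a constant factor. The \emph{stable quotient} of $\phi$ is the quotient by the \emph{stable kernel} $\bigcup_n\ker\phi^n$. A splitting
\[G=Q\ast_\phi=\langle Q,r\mid r^{-1}qr=\phi(q)\rangle,\]
with $Q$ free of finite rank and $\phi$ injective, is \emph{dual} to $u$ if $u(Q)=0$ and $u(r)=1$. One then sets $\Lambda(u)=\lambda(\phi)$. For $u\in\C$ we check in \S\ref{S:split} that this is independent of the splitting.

\subsection{The folded mapping torus}\label{S:X}
We need the following features of the space constructed in \cite[\S4]{DKL1}.
\begin{enumerate}
\item[(X1)] There is a map $\eta\colon X\to\R/\Z$ inducing $u_0$ on $\pi_1X=G$, with $\eta\circ\psi_s=\eta+s$. The fiber $\eta^{-1}(0)$ is $\Gamma$, and $\pi_1\Gamma$ maps isomorphically to $F_N$. Also $\psi_1|_\Gamma=f$ and $X=\psi_{[0,1]}(\Gamma)$.
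\item[(X2)] The complex $X$ is glued affinely from finitely many Euclidean trapezoids with coordinates $(z,\eta)$, in which $\psi$ is vertical translation. The sides of a trapezoid, one of which may be a point, consist of \emph{vertical} $1$--cells. Its bottom is one \emph{skew} $1$--cell, and its top is a union of skew cells. The function $\eta$ is strictly monotone along the bottom and along the top. Each skew cell is the bottom of exactly one trapezoid.
\item[(X3)] The union of the closed vertical cells is forward invariant and contains the vertices of both $X$ and $\Gamma$. Each of its points flows to a vertex of $\Gamma$.
\item[(X4)] If $\alpha$ is an arc in an open $2$--cell transverse to the flow, then $(a,s)\mapsto\psi_s(\alpha(a))$ is locally injective. This is the train track property of $f$ as seen in $X$ \cite[Lemma 7.2]{DKL1}.
\end{enumerate}
Orient the $1$--cells so that $\eta$ increases. The cone $\A$ consists of the classes of cocycles that are positive on all $1$--cells.

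We work in the \emph{universal} cover $\tX$ and keep the names $\psi$ and $\eta$ for the lifts. For $n\in\Z$, the fiber $\Gamma_n=\eta^{-1}(n)$ is a tree on which $F_N$ acts freely with quotient $\Gamma$. Flowing forward gives continuous maps
\[\pi_n\colon\{\eta\le n\}\to\Gamma_n .\]
Let $\V$ be the union of the \emph{vertex leaves}, that is, the set of points that flow to a vertex of some $\Gamma_n$. We also write $\V$ for its image in $X$. Since $f$ is linear and expanding, $\V$ is dense in every edge of $\Gamma_n$.

Call a nondegenerate arc in $\tX$ \emph{legal} if the forward orbits of its points are pairwise disjoint. Equivalently, $\pi_n$ is injective on it for all large $n$. A locally injective path in a tree is injective, so the edges of $\Gamma_n$ are legal. For the same reason, (X4) shows that $\pi_n$ is an injective function of $z$ on each trapezoid below $\Gamma_n$. Thus closed trapezoids embed in $\tX$, and every \emph{transverse arc} (an arc in a trapezoid on which $z$ is injective) is legal.

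\begin{lemma}\label{L:onto}
If $\alpha$ is legal, then $\V$ is dense in $\alpha$, and the forward orbit of $\alpha$ projects onto $X$.
\end{lemma}
\begin{proof}
The first claim holds for the arc $\pi_n(\alpha)$, hence for $\alpha$. It follows that $\pi_n(\alpha)$ contains two vertices, and so an edge, when $n$ is large. The iterates of an edge cover $\Gamma$ by irreducibility, and $X=\psi_{[0,1]}(\Gamma)$.
\end{proof}

\subsection{The transition graph and height functions}\label{S:height}
Choose lifts $e_1,\dots,e_m\subset\Gamma_0$ of the edges of $\Gamma$. Each edge of each $\Gamma_n$ is $ge_i$ for a unique $g\in G$ and $i$. The \emph{transition graph} has vertices $1,\dots,m$, and an arrow $j\to i$ labeled $g$ for each edge $ge_i$ of $\psi_1(e_j)$. Every label has $u_0(g)=1$. Using the same letter for the image of $g$ in $H$, put
\[P_{ij}=\sum_{j\xrightarrow{\,g\,}i}g^{-1}\in\Z[H].\]

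For a directed walk $w$, let $|w|$ be its length and $g_w$ the product of its labels. The edges of $\psi_n(e_j)$ are the $g_we_i$, where $w$ runs over the walks of length $n$ starting at $j$, and $i$ is the endpoint of $w$. A \emph{circuit} is a closed walk without repeated vertices. If $c$ is a circuit at $j$, then $g_c^{-1}\psi_{|c|}$ maps a subarc of $e_j$ onto $e_j$, and so has a fixed point. This gives a closed orbit $\mathcal O_c$ which, traversed for time $|c|$, represents $g_c$. Define
\[\kappa(u)=\min_c\frac{u(g_c)}{|c|},\qquad\C=\{u\in H^1(G;\R):\kappa(u)>0\}.\]
There are finitely many circuits, so $\C$ is an open, rational, polyhedral convex cone. It contains $u_0$.

\begin{defn}[Height function]
A \emph{height function} for $u$ is a continuous map $h\colon\tX\to\R$ such that $h(g\xi)=h(\xi)+u(g)$ for all $g\in G$.
\end{defn}

Every class has one, by extension over cells. Height functions are exactly the primitives on $\tX$ of the closed $1$--forms on $X$ in the sense of \cite{FGS}.

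\begin{lemma}[Ascent]\label{L:ascent}
For any $u$ and any height function $h$ for $u$, there is a constant $C$ such that
\[u(g_w)\ge\kappa(u)|w|-C\qquad\text{and}\qquad h(\psi_s\xi)-h(\xi)\ge\kappa(u)s-C\]
for all walks $w$, all $\xi\in\tX$ and all $s\ge0$. If $h$ is defined only on $\bigcup\Gamma_n$, the same holds there for integral $s$.
\end{lemma}
\begin{proof}
Deleting circuits from $w$ one at a time leaves a walk of length less than $m$. This gives the first inequality. If $\xi\in e_j$, then $\psi_n\xi\in g_we_i$ for a walk of length $n$, so $h(\psi_n\xi)-h(\xi)=u(g_w)+O(1)$. By equivariance the second inequality follows on $\bigcup\Gamma_n$ for integral $s$. Finally, $h\circ\psi_s-h$ is uniformly bounded for $s\in[0,1]$, since it descends to the compact space $X$.
\end{proof}

\section{Cross sections and closed $1$--forms}\label{S:sections}

A function, or the corresponding closed $1$--form, is \emph{flow-regular} if it is smooth with positive derivative along flowlines. A flow-regular height function $h$ is \emph{tame} if it is smooth on each trapezoid and has finitely many critical points on each skew cell. In that case $(z,h)$ maps each trapezoid homeomorphically onto the region between the graphs of two continuous, piecewise strictly monotone functions. A horizontal line meets this region in finitely many intervals and points. Hence each level set of $h$ is a locally finite graph whose edges are transverse arcs.

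A \emph{cross section} is a finite graph $\Theta\subset X$ that is a fiber of a flow-regular circle-valued map on a neighborhood of $\Theta$, and that every flowline meets at arbitrarily large times. Stretch a short arc about the value of this fiber over $(-\frac12,\frac12)$, and extend by the constant $\frac12$. The result is a map $X\to\R/\Z$, whose class is said to be \emph{dual} to $\Theta$. The section is \emph{compatible} if $\Theta\cap X^{(1)}$ is a finite subset of $\V$.

\begin{proposition}\label{P:average}
Every $u\in\C$ has a tame flow-regular height function $h$. If $u$ is integral, $h$ can be chosen so that $h^{-1}(\Z)$ projects to a compatible section dual to $u$.
\end{proposition}
\begin{proof}
Choose a $u$--equivariant function $h_0$ on $\bigcup\Gamma_n$ that is constant near each point of the $1$--skeleton and smooth elsewhere. This is possible because $\Gamma\cap X^{(1)}$ is finite. By Lemma~\ref{L:ascent}, there is an integer $k\geq1$ with $h_0\circ\psi_k>h_0$. Let $\beta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[3,\infty)$, with $\beta'>0$ in between. Writing $\eta=\eta(\xi)$, set
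\begin{equation}\label{E:average}
h(\xi)=\frac1k\sum_{n>\eta}\bigl(\beta(n-\eta)-\beta(n-k-\eta)\bigr)\,h_0(\pi_n\xi).
\end{equation}
The sum is locally finite and its coefficients telescope to $k$, so $h$ is a height function for $u$. Each $\pi_n$ is constant along flowlines. The derivative of $h$ along the flow is therefore
\[\frac1k\sum_{n>\eta}\beta'(n-\eta)\bigl(h_0(\pi_{n+k}\xi)-h_0(\pi_n\xi)\bigr).\]
This is positive, continuous and $G$--invariant, hence bounded away from $0$.

If $\pi_n\xi$ lies in the $1$--skeleton, then $h_0\circ\pi_n$ is constant near $\xi$. Otherwise the orbit from $\xi$ to $\pi_n\xi$ misses the vertical cells by (X3), and $\pi_n$ is affine in $z$ near $\xi$. Thus $h$ is smooth on trapezoids. Near a vertex of $\tX$ it is a function of $\eta$ alone, with positive derivative. So it has no critical points near the ends of a skew cell.

We may change $h$ on a skew cell $\sigma$ by any uniformly small smooth function supported in a fixed compact subarc of the interior. Indeed, extend that function to a thin neighborhood of the subarc in $X$ so that it is constant along the flow, multiply by a bump function of the flow time from $\sigma$, and add the lift to $h$. The derivative along the flow stays positive. Since Morse functions are dense, one such change on each skew cell makes $h$ tame.

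Now let $u$ be integral. Add a constant so that $h$ takes no integer value at a vertex. The image of $h^{-1}(\Z)$ meets $X^{(1)}$ in finitely many points, and those on vertical cells lie in $\V$. Since $\V$ is dense in each skew cell $\sigma$, we can move the others into $\V$ by precomposing $h|_\sigma$ with a compactly supported diffeomorphism near the identity. This is a change of the kind just described, and it preserves tameness. The image of $h^{-1}(\Z)$ is then a finite graph. It is a section because $h\to\infty$ along flowlines.
\end{proof}

The \emph{circuitry cell structure} is the subdivision of $X$ along the orbits $\mathcal O_c$. Its vertical $1$--cells are arcs of flowlines, and each $\mathcal O_c$ is a union of them.

\begin{proof}[Proof of Theorem~\ref{T:cone}]
Proposition~\ref{P:average} gives the existence statements and the inclusion $(5)\subset(3)$. Integrating a flow-regular form gives $(3)\subset(4)$ and $(3)\subset(6)$. Clearly (4) and (6) lie in (5). A class dual to a section is positive on closed orbits. So an integral class is dual to a section exactly when it lies in $\C$. An open convex cone is the convex hull of its rational rays, which gives $(2)=\C$.

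It remains to show that each $u\in\A$ is positive on closed orbits. A closed orbit that meets a vertical cell is a directed loop in $X^{(1)}$. Any other closed orbit crosses a cyclic sequence of trapezoids from bottom to top. Slide each of its crossings with a skew cell to the initial vertex of that cell. By (X2), every vertex on the boundary of a trapezoid can be reached from the initial vertex of the bottom by a directed boundary path. Thus the orbit is again homotopic to a directed loop in $X^{(1)}$. The loop is nonconstant, because $u_0$ is positive on it. Hence $u$ is positive on it too.
\end{proof}

\begin{conv}\label{C:section}
Let $\Theta$ be any compatible section dual to a primitive class $u$, with first return map $f_u$. Its map to $\R/\Z$ lifts to a height function $h$. Along flowlines $h$ is nondecreasing, tends to $\infty$, and is strictly increasing at integer values. Put $\Theta_n=h^{-1}(n)$, so that $\Theta_n/\ker u=\Theta$. Flowing forward gives continuous maps
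\[\theta_n\colon\{h\le n\}\to\Theta_n,\]
and $\theta_{n+1}|_{\Theta_n}$ lifts $f_u$. Every compact subset of $\tX$ lies in the domain of $\theta_n$ for large $n$.

As in \cite{DKL2}, the vertex set of $\Theta$ is the forward $f_u$--orbit of $\Theta\cap X^{(1)}$. An orbit in $\V$ eventually runs along vertical cells, after which it meets $\Theta$ only in $\Theta\cap X^{(1)}$. So the vertex set is a finite subset of $\V$. The edges lift to transverse arcs. These are legal, so $f_u$ is a graph map whose iterates are locally injective on edges.
\end{conv}

\section{The module of transversals and the McMullen polynomial}

A \emph{transversal} is a transverse arc in $\tX$ with endpoints in $\V$. The \emph{module of transversals} $T(\mathcal F)$ is the $\Z[H]$--module generated by the transversals, subject to three relations:
\begin{itemize}
\item $[\tau]=[\tau_1]+[\tau_2]$ when a point of $\V$ cuts $\tau$ into $\tau_1$ and $\tau_2$;
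\item $[\tau]=[\tau']$ when $\tau$ flows homeomorphically onto $\tau'$;
\item $[g\tau]=g^{-1}[\tau]$ for $g\in G$.
\end{itemize}
This is the definition of \cite{DKL2}, lifted from the abelian cover to $\tX$. The \emph{McMullen polynomial} is the greatest common divisor of the Fitting ideal of $T(\mathcal F)$. Recall that the Fitting ideal of a finitely presented module does not depend on the presentation, and that for a square presentation matrix it is generated by the determinant \cite{No}.

Given $\Theta$ as in Convention~\ref{C:section}, choose lifts $e_i\subset\Theta_0$ of its edges. Define $P_\Theta$ just as $P$ was defined, using the edge paths $\theta_1(e_j)$. Then
\[M_\Theta=\operatorname{coker}(I-P_\Theta)\]
is generated by the edges of $\bigcup\Theta_n$. Its relations are $[ge]=g^{-1}[e]$ and the equality of each edge with the sum of the edges in its first return. We also allow $\Theta=\Gamma$ with its original vertices, in which case $\theta_n=\pi_n$ and $P_\Theta=P$.

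\begin{proposition}\label{P:module}
For every such compatible section $\Theta$, we have $T(\mathcal F)\cong M_\Theta\cong M_\Gamma$.
\end{proposition}
\begin{proof}
Let $\tau$ be a transversal. For large $n$, the map $\theta_n$ takes $\tau$ homeomorphically onto an edge path $\epsilon_1\cdots\epsilon_l$. Cutting $\tau$ at the preimages of the vertices gives
\begin{equation}\label{E:cut}
[\tau]=[\epsilon_1]+\dots+[\epsilon_l]\quad\text{in }T(\mathcal F).
\end{equation}
The same holds for an edge and its first return. So regarding edges as transversals defines a map $M_\Theta\to T(\mathcal F)$. In the other direction, send $\tau$ to $\sum[\epsilon_i]\in M_\Theta$. This is independent of $n$ by the definition of $M_\Theta$. It respects each of the three relations, as one sees by taking $n$ large for all the arcs involved. It fixes every edge, so by \eqref{E:cut} the two maps are inverse.

Now define a module $T'$ in the same way as $T(\mathcal F)$, using all legal arcs with endpoints in $\V$. The same argument applies to $T'$, both for $\Theta$ and for $\Gamma$. It gives $M_\Theta\cong T'\cong M_\Gamma$.
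\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Compatible sections exist by Theorem~\ref{T:cone}. So Proposition~\ref{P:module} shows that $\poly=\det(I-P)$ is the McMullen polynomial, and that $\det(I-P_\Theta)=\pm g\,\poly$ for some $g\in H$.

Write $\det(I-\zeta P)=1+a_1\zeta+\dots+a_m\zeta^m$. Every monomial of $a_i$ has $u_0=-i$, so there is no cancellation in $\poly=1+a_1+\dots+a_m$. The dual cone of the vertex $1$ is thus the set of $u$ that are negative on all monomials of all $a_i$. Expanding the determinant shows that each such monomial is a nonempty product of elements $g_c^{-1}$. Hence the dual cone contains $\C$. Conversely, Newton's identities express
\[\operatorname{tr}P^n=\sum_{w\text{ closed},\ |w|=n}g_w^{-1}\]
as a polynomial in the $a_i$ without constant term. No terms of this sum cancel. So each $g_c^{-1}$ is a nonempty product of monomials of the $a_i$, and the dual cone lies in $\C$.

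Let $u\in\C$ be dual to $\Theta$. Both $\poly$ and $\det(I-P_\Theta)$ equal $1$ plus terms on which $u<0$. The unit relating them is therefore $1$. Choose $x\in H$ with $u(x)=1$ and a basis $\mathbf t$ of $\ker(u|_H)$. Then $A_u(\mathbf t)=xP_\Theta$ has entries in $\Z[\mathbf t^{\pm1}]$. It is the transition matrix of a lift of $f_u$ to the abelian cover, and $A_u(\mathbf 1)=A(f_u)$. If $\Theta$ has $k$ edges, then
\[\det(xI-A_u(\mathbf t))=x^k\poly,\qquad\text{and so}\qquad\det(\zeta I-A(f_u))=\zeta^k\poly_u(\zeta).\qedhere\]
\end{proof}

\section{Convexity and twisted metrics}

For $v\in H^1(G;\R)$, let $P(v)$ be the irreducible nonnegative matrix obtained from $P$ by the substitution $g\mapsto e^{v(g)}$. By the Perron--Frobenius theorem, its spectral radius $e^{p(v)}$ is a simple eigenvalue, and is the only eigenvalue with a positive eigenvector. The spectral radius strictly decreases when entries are lowered to smaller nonnegative values. Simplicity makes $p$ real-analytic. Moreover
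\[p(v)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}e^{-v(g_w)}.\]
So $p$ is convex by H\"older's inequality (compare \cite{Ki}), and $p(v)\le p(0)-\kappa(v)$ by Lemma~\ref{L:ascent}. Finally,
\begin{equation}\label{E:outside}
p(v)>0\quad\text{whenever }v\notin\C.
\end{equation}
Indeed, some circuit then has $e^{-v(g_c)}\ge1$. Its arrows alone give a matrix of spectral radius at least $1$, and there are other arrows because $f$ is expanding.

\begin{proof}[Proof of Theorem~\ref{T:convex}]
For $u\in\C$, the convex function $s\mapsto p(su)$ is positive at $0$ and tends to $-\infty$. It therefore has negative derivative everywhere and a unique zero $\HH(u)>0$. The function $\HH$ is homogeneous of degree $-1$, and it is real-analytic by the implicit function theorem. The determinant $\poly_u(e^s)=\det(I-P(su))$ vanishes at $s=\HH(u)$. It does not vanish for larger $s$, where the spectral radius is less than $1$.

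Put $a=1/\HH(u)$ and $a'=1/\HH(u')$. The point $(u+u')/(a+a')$ is a convex combination of the zeros $u/a$ and $u'/a'$ of $p$. Hence $p\le0$ there, that is, $1/\HH(u+u')\ge a+a'$. With homogeneity, this shows that $1/\HH$ is concave. Lastly, if $u_i\to u\in\partial\C$ and $\HH(u_i)\to s<\infty$, then $p(su)=0$, contrary to \eqref{E:outside}.
\end{proof}

From now on write $\lambda_u=e^{\HH(u)}$.

\begin{lemma}[Twisted metrics]\label{L:metric}
For $u\in\C$, there are path metrics on the trees $\Gamma_n$, inducing their topology, such that $\psi_1$ is isometric on each edge and each $g\in G$ multiplies lengths by $\lambda_u^{-u(g)}$.
\end{lemma}
\begin{proof}
Put $v=\HH(u)u$ and choose a positive row vector $\ell$ with $\ell P(v)=\ell$. Give the edge $ge_i$ the length $e^{-v(g)}\ell_i$. Then every edge has the same length as its image under $\psi_1$. For points $\xi,\xi'\in\V$ of an edge $e$, define their distance to be the length of the edge path $[\pi_n\xi,\pi_n\xi']$ for any large $n$. Distance from one end of $e$ is then strictly increasing on the dense set $\V\cap e$. Its values are dense in $[0,\operatorname{length}(e)]$, because the edges of $\psi_n(e)$ have length $O(e^{-n\kappa(v)})$ by Lemma~\ref{L:ascent}. So it extends to a homeomorphism from $e$ onto this interval. The two required properties hold on $\V$, and hence everywhere.
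\end{proof}

A legal arc $\alpha$ therefore has a \emph{width} $\mu(\alpha)=\operatorname{length}(\pi_n\alpha)$, independent of $n$. Width is unchanged by flowing, and $\mu(g\alpha)=\lambda_u^{-u(g)}\mu(\alpha)$.

\section{First return maps and splittings}\label{S:split}

Fix $\Theta$ and $u$ as in Convention~\ref{C:section}.

\begin{proposition}\label{P:tt}
The graph $\Theta$ is connected, and $f_u$ is an expanding irreducible train track map. In a suitable metric it multiplies lengths by $\lambda_u$. Its transition matrix has spectral radius $\lambda_u$, and its entropy is $\log\lambda_u$.
\end{proposition}
\begin{proof}
Measure arcs in the edges of $\Theta_n$ by $\lambda_u^n\mu$. This is $G$--invariant, so it defines a metric on $\Theta$, in which $f_u$ multiplies lengths by $\lambda_u>1$. Hence $f_u$ is linear and expanding.

Let $\alpha$ be an arc in the interior of an edge. Applying Lemma~\ref{L:onto} to a lift of $f_u(\alpha)$ gives $\Theta=\bigcup_{n\ge1}f_u^n(\alpha)$. Thus $f_u$ is irreducible and onto. It also follows that every vertex is crossed by a path $f_u^n(e)$, all of whose iterates are immersed. So there are no vertices of valence $1$, and all iterates are locally injective at vertices of valence $2$. Any two points of $\Theta_0$ are joined by a path in $\tX$, which $\theta_n$ pushes into $\Theta_n$. So some $f_u^n$ maps $\Theta$ into a single component. As $f_u$ is onto, $\Theta$ is connected.

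The edge lengths form a positive left eigenvector of $A(f_u)$ with eigenvalue $\lambda_u$, which is therefore the spectral radius. For the entropy, let $\varepsilon$ be so small that $\lambda_u\varepsilon$ is less than half the length of any edge. An $\varepsilon\lambda_u^{-n}$--net is $(n+1,\varepsilon)$--spanning. Points spaced $\varepsilon\lambda_u^{-n}$ apart in a subarc of an edge of length $\varepsilon$ are $(n+1,\varepsilon)$--separated. Both sets can be taken to have size comparable to $\lambda_u^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:split}]
Fix a basepoint $v\in\Theta$ and a path $\nu\subset\Theta$ from $f_u(v)$ to $v$. Write $f_*(\gamma)=\nu^{-1}f_u(\gamma)\nu$ for $(f_u)_*$. Let $r\in G$ be the flow segment from $v$ to $f_u(v)$ followed by $\nu$, so that $u(r)=1$. Let $\iota\colon\pi_1\Theta\to G$ be induced by inclusion, with image $J\le\ker u$.

\emph{The splitting.} Flowing gives $\iota f_*(\gamma)=r^{-1}\iota(\gamma)r$, so $\iota$ kills the stable kernel. Conversely, if $\iota(\gamma)=1$, then $\gamma$ lifts to a loop in $\Theta_0$ that bounds a disk in $\tX$. Applying $\theta_n$ to the disk gives $f_*^n(\gamma)=1$. Thus $Q_u\cong J$, and $\phi_u$ is conjugation by $r$.

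An element $g\in\ker u$ lifts to a path with both ends in $\Theta_0$. The loop $r^n$ is homotopic to the flow segment from $v$ to $f_u^n(v)$ followed by a path in $\Theta$. So flowing the lift of $g$ into $\Theta_n$ shows that $r^{-n}gr^n\in J$ for large $n$. Hence $\ker u=\bigcup r^nJr^{-n}$, and $J\ast_{\phi_u}\to G$ is onto. Each element of $J\ast_{\phi_u}$ has the form $r^aqr^{-b}$ with $q\in J$. It dies in $G$ only if $a=b$ and $q=1$. Therefore $G=Q_u\ast_{\phi_u}$.

\emph{Stretch factors.} The metric gives $\lambda(f_*)\le\lambda_u$. A long path $f_u^n(e)$ repeats an oriented edge, and so contains a loop all of whose iterates are immersed. Hence $\lambda(f_*)=\lambda_u$. The ranks of the free groups $f_*^i(\pi_1\Theta)$ eventually stabilize. By the Hopf property, the stable kernel is then $\ker f_*^i$ for some $i$, as observed in \cite{Ka}. So $f_*^i$ embeds $Q_u$ in $\pi_1\Theta$, and $Q_u$ is free of finite rank. For $\gamma$ with image $\bar\gamma\in Q_u$, this embedding and the quotient map give
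\[C^{-1}\|f_*^{n+i}\gamma\|\le\|\phi_u^n\bar\gamma\|\le C\|f_*^n\gamma\|\]
for a constant $C$. Thus $\lambda(\phi_u)=\lambda_u$.

\emph{Independence of the splitting.} Let $G=B\ast_\chi$ be another splitting dual to $u$, with stable letter $s$. After conjugating it by a power of $r$, we have $B\le J$ and $s\in rJ$. Then $s^n\in r^nJ$ for $n\ge0$. Given $q\in J$, choose $k$ with $b=s^{-k}qs^k\in B$. For $n\ge k$, the element $\phi_u^n(q)$ is conjugate in $J$ to $\chi^{n-k}(b)$. Hence $\lambda(\phi_u)\le\lambda(\chi)$, and the reverse inequality follows by symmetry. So $\Lambda(u)=\lambda_u$.

Finally, the function of \cite{DKL1} is continuous on $\A$, homogeneous of degree $-1$, and equal to $\log\Lambda$ at primitive integral classes. It therefore agrees with $\HH$ on $\A$.
\end{proof}

\section{Lipschitz flows}

\begin{proof}[Proof of Theorem~\ref{T:flow}]
Let $h$ be any tame flow-regular height function for $u$. The leaves of $\Omega_u$ are the quotients $h^{-1}(y)/\ker u$, which are graphs by \S\ref{S:sections}. Reparameterize the flow so that $h\circ\psi^u_s=h+s$, as Lemma~\ref{L:ascent} allows. Then $\psi^u_s$ maps $h^{-1}(y)$ into $h^{-1}(y+s)$. It is onto by the same lemma, since every $\psi_n$ is onto.

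\emph{Lengths.} Let $dz$ be the length element of Lemma~\ref{L:metric}. Give $W_n=\Gamma_n\times\R$ the path metric defined by
\[\lambda_u^{2y}\,dz^2+dy^2 .\]
For an arc $I\subset\Gamma_n$, the strip $I\times\R$ has curvature $-\HH(u)^2$. It is isometrically embedded, since the nearest point retraction onto $I$ does not increase lengths. So $\psi_1\times\mathrm{id}\colon W_n\to W_{n+1}$ is isometric on the strip over each edge. Any partition of a path in $W_n$ can be refined so that consecutive points lie in one such strip. Hence this map preserves the lengths of all paths.

Put $\Phi_n=(\pi_n,h)\colon\{\eta\le n\}\to W_n$. For a path $\gamma$ in $\tX$, the length $L(\gamma)$ of $\Phi_n\circ\gamma$ is thus the same for all large $n$. It is $G$--invariant, because $(z,y)\mapsto(gz,y+u(g))$ is an isometry $W_n\to W_{n+u_0(g)}$. Let $d(\xi,\xi')$ be the infimum of $L$ over paths from $\xi$ to $\xi'$.

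\emph{Topology.} Fix $\xi$. The finitely many trapezoids containing $\xi$ form a neighborhood of it. For large $n$, the map $\Phi_n$ embeds each of them in a strip, as the region between the graphs of continuous piecewise monotone functions $y_-\le y_+$. In particular, $\xi$ is isolated in its fiber. If $U$ is a small compact neighborhood of $\xi$, then $\Phi_n(\partial U)$ lies at positive distance from $\Phi_n(\xi)$. This distance is a lower bound for the length of any path from $\xi$ that leaves $U$.

Conversely, in each of these trapezoids $\Phi_n(\xi)$ lies on the graph of a convex combination of $y_-$ and $y_+$, and this graph is rectifiable. Following it and then a vertical segment joins $\xi$ to each nearby $\xi'$, by a path whose length tends to $0$ as $\xi'\to\xi$. So $d$ is a metric that induces the topology of $\tX$.

Short paths near $\xi$ now stay in the domain of $\Phi_n$, so $\Phi_n$ is $1$--Lipschitz near $\xi$. The $d$--length of a path is therefore at least $L$, and it is at most $L$ by definition. Thus $d$ is a length metric with length function $L$. It descends to a locally isometric length metric $d_u$ on $X$. A compact length space is geodesic, by the Hopf--Rinow theorem \cite[I.3.7]{BH}.

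\emph{Geometry.} The function $h$ is $1$--Lipschitz, and a $\psi^u$--segment of duration $s$ has length $s$. So flowlines are geodesics in $\tX$ and local geodesics in $X$. An arc $\alpha$ in an edge of $h^{-1}(y)$ has length $\lambda_u^y\mu(\alpha)$. Being legal, it is embedded by $\psi^u_s$ in the graph $h^{-1}(y+s)$, with length $\lambda_u^{y+s}\mu(\alpha)$. So $\psi_s^u$ is a local $\lambda_u^s$--homothety on edges. Finally, $\Phi_n$ is a length-preserving homeomorphism from each open $2$--cell onto an open subset of a strip.
\end{proof}

\section{The BNS-invariant}

We use the sign convention of \cite{DKL2}, which is that of Bieri and Renz \cite{BR}. For $u\ne0$, the ray $[u]$ lies in the invariant $\Sigma(G)$ of \cite{BNS} exactly when $\{u\ge0\}$ spans a connected subgraph of a Cayley graph of $G$. For any height function $h$ for $u$, this is equivalent to the following standard condition.
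\begin{enumerate}
\item[($\ast$)] There is $K$ such that any $\xi,\xi'\in\tX$ are joined by a path on which $h\ge\min\{h(\xi),h(\xi')\}-K$.
\end{enumerate}
To see the equivalence, work first in the Cayley graph. Connectivity gives ($\ast$) with $K=0$ by translation. Conversely, $K$ can be removed by first climbing from both endpoints along a generator with $u>0$. The condition passes between the Cayley graph and $\tX$ because the action is proper and cocompact.

\begin{proof}[Proof of Theorem~\ref{T:BNS}]
Let $u\in\C$, and let $\gamma$ be any path from $\xi$ to $\xi'$. Join these points instead by flowing from $\xi$ for a long time $s$, following $\psi_s\circ\gamma$, and returning along the orbit of $\xi'$. By Lemma~\ref{L:ascent}, this path satisfies ($\ast$) with $K=C$. So $\C$ projects into $\Sigma(G)$. Since $\C$ is open and connected, it remains to show that ($\ast$) fails for every nonzero $u\in\partial\C$.

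Suppose that ($\ast$) holds for such a $u$. As $\kappa(u)=0$, flowing forward lowers $h$ by at most $C$. Flow the path given by ($\ast$) into the tree $\Gamma_n$. There it covers the segment between its endpoints. Thus, for all $\xi,\xi'$ and all sufficiently large $n$,
\begin{equation}\label{E:tree}
h\ge\min\{h(\xi),h(\xi')\}-K-C\quad\text{on }[\pi_n\xi,\pi_n\xi'].
\end{equation}
The class $u$ is nonnegative on all circuits and vanishes on some circuit $c$. There are two cases.

\emph{Case 1: $u(g_{c'})>0$ for some circuit $c'$.} Apply Lemma~\ref{L:onto} to three disjoint subarcs of an edge of $\Gamma_0$. This gives points $\xi_1,\xi_2,\xi_3$, in that order, such that $\xi_2$ flows into a lift of $\mathcal O_c$, while $\xi_1$ and $\xi_3$ flow into lifts of $\mathcal O_{c'}$. Then $h$ is bounded on the forward orbit of $\xi_2$, and it tends to $\infty$ on the other two. Since the edge is legal, $\pi_n\xi_2\in[\pi_n\xi_1,\pi_n\xi_3]$ for all $n\geq0$. This contradicts \eqref{E:tree} for $\xi=\psi_s\xi_1$ and $\xi'=\psi_s\xi_3$ with $s$ large.

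\emph{Case 2: $u$ vanishes on every circuit.} Lemma~\ref{L:ascent}, applied to $-u$, shows that flowing forward also raises $h$ by at most a constant. Choose $g\ne1$ in $[F_N,F_N]$. It has an axis in each tree $\Gamma_n$. Since $u(g)=0$, the function $h$ is bounded on the axis in $\Gamma_0$. For $n\ge0$, the image of that axis in $\Gamma_n$ is connected and $g$--invariant, so it contains the axis in $\Gamma_n$. Hence $h\le M$ on all these axes, with $M$ independent of $n$. For any $\xi$, the segment from $\pi_n\xi$ to $g\pi_n\xi=\pi_n(g\xi)$ meets the axis of $g$. Taking $\xi'=g\xi$ in \eqref{E:tree} gives $h(\xi)\le M+K+C$. But $h$ is unbounded above, because $u\ne0$.
\end{proof}

\end{document}
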